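\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title{On $q$-Gaussian rationals and $q$-complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Morier-Genoud and V. Ovsienko defined a $PSL_2(\Z)$-equivariant $q$-deformation of rational numbers and extended it to real numbers by passing to the limit. Ovsienko and P. Etingof proposed two deformations of complex numbers. Neither is equivariant under the Picard group, and neither obtains a general complex number as a limit of Gaussian rationals.

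In this paper we construct a deformation with both properties. We show that three functional equations define a unique $PGL_2(\Z[i])$-equivariant deformation $[r]_q$ of Gaussian rationals. It extends the $q$-rationals, and its denominators can be chosen to be symmetric unimodal polynomials with nonnegative integer coefficients. Our main result is that as $r$ tends to any $z\in\C\setminus\Q(i)$, the functions $[r]_q$ converge to a holomorphic function $[z]_q$ on a neighborhood of the interval $(0,1)$ which does not depend on $z$. For $0<q<1$ the map $z\mapsto[z]_q$ is injective, its restriction to $\R$ gives the $q$-real numbers, and $[z]_q\to z$ as $q\to1$.

We also determine exactly for which $z$ the Laurent expansions of $[r]_q$ at $q=0$ stabilize. This happens for almost all $z$, but not for all. Finally, we show that $[z]_q$ is algebraic when $z$ is quadratic over $\Q(i)$, and compute two examples.
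\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-rational numbers of S. Morier-Genoud and V. Ovsienko (\cite{MO1}) are the rational functions $[x]_q$, $x\in\Q$, determined by the equations
\[
[0]_q=0,\qquad [x+1]_q=q[x]_q+1,\qquad [-1/x]_q=-\frac{1}{q[x]_q}.
\]
Their theory rests on three facts. First, these equations are consistent, because they come from an action of $PSL_2(\Z)$. Second, the denominators of $[x]_q$ have nonnegative coefficients. Third, when $x$ tends to an irrational number, the Laurent expansion of $[x]_q$ stabilizes, which defines the $q$-real numbers (\cite{MO2}). P. Etingof showed in \cite{E} that the limit also exists analytically, in a region containing the interval $(0,1)$. The optimal disk of convergence was found in \cite{EO}, and the link with quasi-Fuchsian groups is developed in \cite{El}.

The problem of extending this theory to complex numbers was raised by Ovsienko in \cite{O}. Here $\Q$ should be replaced by $\Q(i)$, and the modular group by the Picard group $PSL_2(\Z[i])$. Ovsienko deformed the Gaussian integers and the generators of this group. However, one of the relations was lost, and he concluded that invariance under the full Picard group cannot serve to define the deformation. In \cite[Section 9]{E}, Etingof constructed a $PSL_2(\Z)$-equivariant meromorphic function on the upper half-plane. Its poles accumulate on the real line, and the $q$-reals are recovered from it as limits along suitable regions. The problem is also discussed in \cite[Section 2]{JPT}, where a further geometric approach is announced.

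Fractional linear transformations cannot give a solution. Indeed, suppose that the Picard group acts by such transformations, with $z\mapsto z+1$ acting as $X\mapsto qX+1$, and that there is an equivariant map defined on $\Q(i)\cup\infty$. The image of $\infty$ is then fixed by this translation and by $z\mapsto-z$, which conjugates it to its inverse. Comparing multipliers, we get $q^2=1$.

We avoid this obstruction by letting the group act on the pair $([z]_q,[z]_{q^{-1}})$, by conformal transformations of signature $(2,2)$. For $f\in\Q(i)(q)$ we define $\overline f$, $\re f$ and $\im f$ by treating $q$ as real.

\begin{theorem}\label{t1}
(i) There is a unique map $\Q(i)\to\Q(i)(q)$, $r\mapsto[r]_q$, such that $[0]_q=0$ and
\begin{equation}\label{rules}
[r+1]_q=q\re[r]_q+1+i\im[r]_q,\qquad
[i\bar r]_q=i\,\overline{[r]_q},\qquad
[1/\bar r]_q=\frac{[r]_q}{\re\bigl(\overline{[r]_q}\,[r]_{q^{-1}}\bigr)}
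\end{equation}
(with $r\ne0$ in the last equation). On $\Q$ it gives the $q$-rational numbers. Moreover, $[r]_1=r$ and $[-r]_q=-q^{-1}[r]_{q^{-1}}$.

(ii) There is a $PGL_2(\Z[i])$-invariant function $N_q(r,r')\in\Z[q^{\pm1}]$ of $r,r'\in\Q(i)\cup\infty$ such that $N_1(\frac mn,\frac{m'}{n'})=|mn'-m'n|^2$ for reduced fractions, and for $r,r'\in\Q(i)$
\[
N_q(r,\infty)[r]_q\in\Z[i][q^{\pm1}],\qquad
\re\Bigl(\overline{([r]_q-[r']_q)}\,([r]_{q^{-1}}-[r']_{q^{-1}})\Bigr)
=\frac{N_q(r,r')}{N_q(r,\infty)N_q(r',\infty)}.
\]
The coefficients of $N_q(r,r')$ are nonnegative, symmetric and unimodal.
\end{theorem}

For example,
\[
[m+ni]_q=[m]_q+i[n]_q\quad(m,n\in\Z),\qquad
\Bigl[\frac{2+i}{5}\Bigr]_q=\frac{1+q+i}{q^{-1}+3+q}.
\]

We call a complex number \emph{irrational} if it is not in $\Q(i)$. The letter $r$ always denotes a point of $\Q(i)\cup\infty$. Our main result defines $[z]_q$ for every $z\in\C$.

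\begin{theorem}\label{t2}
There is a connected open set $U\subset\C$ containing $(0,1)$ with the following properties.

(i) For every irrational $z$, the functions $[r]_q$ converge as $r\to z$, uniformly on compact subsets of $U\cup U^{-1}$, to a holomorphic function $[z]_q$. These functions satisfy \eqref{rules} for positive $q\ne1$. If $z$ is real then $[z]_q$ is the $q$-real number of \cite{MO2,E}.

(ii) For $0<q<1$ and any distinct $z,z'\in\C$,
\[
\re\Bigl(\overline{([z]_q-[z']_q)}\,([z]_{q^{-1}}-[z']_{q^{-1}})\Bigr)>0.
\]
In particular, the map $z\mapsto[z]_q$ from $\C$ to $\C$ is injective.

(iii) For every $z\in\C$ we have $[z]_q\to z$ as $q\to1$ along the real axis.
\end{theorem}

Part (ii) is the complex counterpart of the monotonicity of $q$-real numbers.

We next turn to formal series. In Subsection \ref{expansion} we attach to every irrational $z$ a continued fraction, whose digits are faces or pairs of adjacent faces of an octahedron. We say that $z$ is \emph{stable} if the Laurent expansions of $[r]_q$ and $[r]_{q^{-1}}$ at $q=0$ converge $q$-adically as $r\to z$.

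\begin{theorem}\label{t3}
(i) An irrational number $z$ is stable if and only if its continued fraction contains infinitely many digits consisting of one face, or infinitely many pairs of consecutive digits opposite to each other. In this case the limiting series is the asymptotic expansion of $[z]_q$ as $q\to0^+$.

(ii) All real irrational numbers and Lebesgue almost all complex numbers are stable.
\end{theorem}

Unstable numbers do exist. For $z=\frac12(3+2i-\sqrt{1+4i})$ we show that $\re[z]_q=1-q^{1/2}+O(q)$. So the functions $[z]_q$, unlike the $q$-reals, do not all continue to a punctured disk centered at $0$.

The construction uses the fact that the Picard group has index $2$ in a Coxeter group of rank $5$. We give both infinite edges of its diagram the weight $q^{1/2}+q^{-1/2}$. The $q$-complex numbers are then limit roots in the sense of \cite{HLR}, and the difficulty is to prove that exactly one limit corresponds to each $z$. The known results of this type do not apply here. The form has signature $(3,2)$, so it is not Lorentzian as in \cite{CL}. The group contains two commuting infinite dihedral groups, so the representation is not convex cocompact (\cite{DGKLM}). Along the product of these dihedral groups the two largest singular values can grow at the same rate, and no contraction takes place. We show that this is the only place where contraction fails, by finding bases in which the roots evolve by nonnegative matrices satisfying Doeblin's condition. Related estimates for hyperbolic subgroups of right-angled Coxeter groups appear in \cite{DFWZ}.

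The paper is organized as follows. Section 2 contains preliminaries on the Picard group and complex continued fractions. In Section 3 we prove Theorem \ref{t1}. Section 4 is devoted to estimates for roots, which we use in Sections 5 and 6 to prove Theorems \ref{t2} and \ref{t3}. In Section 7 we consider quadratic irrationals.

\section{Preliminaries}

The facts in the first two subsections are classical; see \cite{EGM,GLMWY,CFHS}. Nothing in this section depends on $q$.

\subsection{The Picard group}
Let
\[
s_1(z)=-\bar z,\quad s_2(z)=1-\bar z,\quad s_3(z)=1/\bar z,\quad s_4(z)=i+\bar z,\quad s_5(z)=\bar z,\quad \sigma(z)=i\bar z.
\]
The maps $s_j$ extend to the reflections in the faces of a pyramid of finite volume in $\mathbb H^3$. They generate a Coxeter group $W$ with diagram
\[
s_1\overset{\infty}{\text{------}}s_2\text{------}s_3\text{------}s_4\overset{\infty}{\text{------}}s_5,
\]
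whose orientation-preserving subgroup is $PSL_2(\Z[i])$. The group $W$ acts transitively on $\Q(i)\cup\infty$, and the stabilizer of $\infty$ is $\langle s_1,s_2,s_4,s_5\rangle$. We have $\sigma s_j\sigma=s_{6-j}$, and $\widehat W:=W\rtimes\langle\sigma\rangle$ is generated by $PGL_2(\Z[i])$ and complex conjugation.

\subsection{The octahedron}
Let $O\subset\mathbb H^3$ be the right-angled ideal octahedron with \emph{vertices} $\infty,0,1,i,1+i,\frac{1+i}2$. We label its faces by eight \emph{letters} $a_1,\dots,a_4,b_1,\dots,b_4$. The face $F$ cuts off the open disk $D_F$ on the Riemann sphere given by the following table:
\[
\begin{array}{llll}
a_1:\ \re z<0,& a_2:\ \re z>1,& a_3:\ |z-\frac12|<\frac12,& a_4:\ |z-\frac12-i|<\frac12,\\[3pt]
b_1:\ |z-1-\frac i2|<\frac12,& b_2:\ |z-\frac i2|<\frac12,& b_3:\ \im z>1,& b_4:\ \im z<0.
\end{array}
\]
The reflections $s_2,s_3,s_4$ preserve $O$ and act on the indices as $(12),(23),(34)$. They generate the symmetric group $\mathfrak S_4$, and together with $\sigma$ they generate all symmetries of $O$.

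We write $F\sim G$ if the faces $F,G$ are adjacent. The adjacent pairs are $a_j\sim b_k$ with $j\ne k$; in particular, $F\not\sim F$. Note that \emph{two distinct letters of the same type ($a$ or $b$) have exactly two common neighbors}. The eight disks cover the sphere minus the vertices. Two of them meet only if their letters are adjacent, and then their boundaries are orthogonal.

Let $s_F\in W$ be the reflection in $\partial D_F$. These reflections generate the super-Apollonian group, and the images of $O$ under this group tile $\mathbb H^3$. The faces of the tiles fill out a locally finite family of planes. We call these planes, and also their boundary circles, \emph{walls}. The \emph{inner disk} of a wall is the open disk on the side opposite to $O$. Only finitely many inner disks have spherical diameter exceeding a given positive number. Gaussian rationals are dense on every wall, and an irrational point lies on at most one wall.

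\subsection{Continued fractions}\label{expansion}
The following algorithm is a variant of those in \cite{S,CFHS}. It produces words in the normal form of Cartier and Foata (\cite{CF}).

A \emph{digit} is a set $S$ consisting of one letter or of two adjacent letters, and $s_S:=\prod_{F\in S}s_F$. The digits $\{a_j,b_k\}$ and $\{a_k,b_j\}$ are called \emph{opposite}. A sequence of digits $S_1,S_2,\dots$ is \emph{admissible} if every letter of $S_{k+1}$ lies outside $S_k$ and is non-adjacent to at least one letter of $S_k$. It is \emph{flat} if it alternates between two disjoint digits $\{A,B\}$ and $\{A',B'\}$ such that both $A,A'$ are adjacent to both $B,B'$. We always put
\[
w_k:=s_{S_1}\cdots s_{S_k},\qquad w_0:=1.
\]
The \emph{continued fraction} of $z$ is defined by $S_{k+1}:=\{F: w_k^{-1}z\in D_F\}$. It stops when $w_k^{-1}z$ is a vertex.

\begin{lemma}\label{cf}
The continued fraction of $z$ is admissible, and it is finite if and only if $z\in\Q(i)\cup\infty$. If $z$ is irrational then the following hold.

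(i) The disks $w_{k-1}D_F$, $F\in S_k$, are exactly the inner disks containing $z$. These disks and the tiles $w_kO$ shrink to $z$ as $k\to\infty$.

(ii) No tail of the continued fraction is flat.

(iii) Given $k$, if $r$ is close enough to $z$ and is not in the inner disk of a wall passing through $z$, then $r$ and $z$ have the same first $k$ digits.
\end{lemma}

\begin{proof}
The point $w_k^{-1}z$ lies outside $\overline{D_F}$ for $F\in S_k$, and $s_{S_k}$ preserves $D_G$ if $G$ is adjacent to all letters of $S_k$. This gives admissibility.

We claim that the walls $w_{j-1}\partial D_F$ with $j\le k$, $F\in S_j$, are distinct, are exactly the walls separating $O$ from $w_kO$, and have $z$ in their inner disks. Indeed, the walls added at the next step separate $w_kO$ from $z$, so by induction they are new, and they are the only walls between $w_kO$ and $w_{k+1}O$. If $z$ is a vertex of a tile, then all these walls separate $O$ from this tile, so the algorithm stops. Otherwise it cannot stop, and the disks shrink to $z$ since they are distinct. The tile $w_kO$ lies in the half-space over the $k$-th disk, so it shrinks to $z$ too. Hence any wall with $z$ in its inner disk eventually separates $O$ from $w_kO$. This proves (i).

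In (ii) we may assume by symmetry that the four letters are $a_1,a_2,b_3,b_4$. Then every step decreases $|\re z-\frac12|$ by $1$, which cannot go on forever.

Finally, (iii) follows by induction on $k$. The only case to check is $w_k^{-1}z\in\partial D_F$. In this case the wall $w_k\partial D_F$ passes through $z$, so it does not separate $O$ from $w_kO$, and $w_kD_F$ is its inner disk.
\end{proof}

\section{$q$-Gaussian rationals}

\subsection{The representation}
Let $E$ be the $6$-dimensional space with coordinates $(h,u_1,v_1,u_2,v_2,h')$ and the symmetric bilinear form given by
\[
\langle\xi,\xi\rangle=2(u_1v_1+u_2v_2-hh').
\]
Put $t:=q^{1/2}$, $\delta:=t+t^{-1}$ and
\begin{gather*}
\alpha_1=-(0,t^{-1},t,0,0,0),\qquad \alpha_2=(0,1,1,0,0,1),\qquad \alpha_3=(1,0,0,0,0,-1),\\
\alpha_4=(0,0,0,1,1,1),\qquad \alpha_5=-(0,0,0,t^{-1},t,0).
\end{gather*}
Then $\langle\alpha_j,\alpha_j\rangle=2$, and the only other nonzero products are
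\begin{equation}\label{gram}
\langle\alpha_1,\alpha_2\rangle=\langle\alpha_4,\alpha_5\rangle=-\delta,\qquad
\langle\alpha_2,\alpha_3\rangle=\langle\alpha_3,\alpha_4\rangle=-1.
\end{equation}
So the reflections $s_j\xi:=\xi-\langle\xi,\alpha_j\rangle\alpha_j$ satisfy the Coxeter relations of $W$. Letting $\sigma$ exchange $(u_1,v_1)$ with $(u_2,v_2)$, we obtain an orthogonal representation of $\widehat W$. It is defined over $\Z[q^{\pm1}]$: listing only the coordinates that change, we have
\begin{equation}\label{action}
\begin{gathered}
s_1:(u_1,v_1)\mapsto(-q^{-1}v_1,-qu_1),\qquad s_3:(h,h')\mapsto(h',h),\\
s_2:(u_1,v_1,h')\mapsto(h-v_1,\ h-u_1,\ h+h'-u_1-v_1).
\end{gathered}
\end{equation}

The vector $\zeta:=(1-q,1,-q,1,-q,1-q)$ is $\widehat W$-invariant, and $\langle\zeta,\zeta\rangle=-2(1+q^2)$. Thus for $0<|q|<1$
\begin{equation}\label{split}
E=V\oplus\operatorname{span}(\zeta),\qquad V:=\operatorname{span}(\alpha_1,\dots,\alpha_5)=\zeta^\perp.
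\end{equation}

The isotropic vector $\xi_\infty:=(0,0,0,0,0,1)$ is fixed by $s_1,s_2,s_4,s_5,\sigma$. Hence the vectors
\[
\xi_r:=g\xi_\infty,\qquad r=g(\infty),\ g\in\widehat W,
\]
are well defined. We set $N_q(r,r'):=-\langle\xi_r,\xi_{r'}\rangle$, so that $N_q(r,\infty)=h(\xi_r)$. At $q=1$, for a reduced fraction $m/n$ we have
\begin{equation}\label{classical}
\xi_{m/n}=(|n|^2,x,x,y,y,|m|^2),\qquad x+iy=m\bar n,
\end{equation}
since this formula is compatible with the generators. In particular, $h(\xi_r)\neq0$ for $r\ne\infty$, and we define
\[
[r]_q:=\frac{u_1+iu_2}{h}(\xi_r).
\]

\subsection{Proof of Theorem \ref{t1}}
Replacing $q$ by $q^{-1}$ and exchanging $u_j$ with $v_j$ preserves the representation and $\xi_\infty$. Since $\xi_r$ is isotropic, it follows that
\begin{equation}\label{coords}
[r]_{q^{-1}}=\frac{v_1+iv_2}{h}(\xi_r),\qquad
\re\bigl(\overline{[r]_q}\,[r]_{q^{-1}}\bigr)=\frac{h'}{h}(\xi_r).
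\end{equation}
Now the equations \eqref{rules} express equivariance under $s_2s_1$, $\sigma$ and $s_3$, and the formula for $[-r]_q$ expresses equivariance under $s_1s_5$. For real $r$ we have $u_2=v_2=0$, and equivariance under $s_3s_1$ gives $[-1/r]_q=-1/(q[r]_q)$. So we recover the $q$-rationals. The equations \eqref{rules} determine $[r\pm1]_q$, $[r\pm i]_q$ and $[1/\bar r]_q$ from $[r]_q$, so uniqueness follows from the Euclidean algorithm in $\Z[i]$. The values at $q=1$ follow from \eqref{classical}, and the displayed formulas in (ii) from the definitions and \eqref{coords}.

It remains to prove the last assertion of (ii). Let $\mathcal P$ be the set of linear combinations of the $SL_2$-characters $\chi_n=t^n+t^{n-2}+\dots+t^{-n}$ with nonnegative integer coefficients. It is closed under multiplication, and $\delta=\chi_1$.

\begin{lemma}\label{pos}
If $w\in W$ and $\ell(ws_j)>\ell(w)$, then $w\alpha_j\in\sum_k\mathcal P\alpha_k$. Otherwise $-w\alpha_j\in\sum_k\mathcal P\alpha_k$.
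\end{lemma}

\begin{proof}
This is the usual induction on length (\cite[Theorem 5.4]{Hu}; see \cite{He} for coefficients in fusion rings). It suffices to prove the first statement for $w\ne1$. Choose $k$ with $\ell(ws_k)<\ell(w)$ and write $w=w'w''$, where $w'$ is the shortest element of $w\langle s_j,s_k\rangle$. The induction hypothesis applies to $w'\alpha_j$ and $w'\alpha_k$. The coefficients of $w''\alpha_j$ in $\alpha_j,\alpha_k$ are $0$ or $1$ if $s_js_k$ has finite order, and they are two consecutive characters $\chi_n$ otherwise.
\end{proof}

Since $s_3\xi_\infty=\xi_\infty+\alpha_3$, a reduced word $s_{j_1}\cdots s_{j_n}$ taking $\infty$ to $r$ gives
\[
\xi_r=\xi_\infty+\sum_{m:\,j_m=3}s_{j_1}\cdots s_{j_{m-1}}\alpha_3.
\]
Also $h(\alpha_3)=1$, and $h(\alpha_j)=0$ for $j\neq3$. Hence $N_q(r,\infty)\in\mathcal P$, and by invariance $N_q(r,r')\in\mathcal P$. Being a Laurent polynomial in $q$, it involves only $\chi_n$ with even $n$. So its coefficients are nonnegative, symmetric and unimodal. Theorem \ref{t1} is proved.

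\begin{remark}
The matrix \eqref{gram} is forced. Consider the action of $\widehat W$ on Hermitian $2\times2$ matrices, add any summand on which $W$ acts trivially, and take a small deformation. Representations of finite groups are rigid, so the $s_j$ remain reflections and the products $s_js_k$ of order $2$ or $3$ keep their orders. The diagram is a tree, so the Cartan matrix can be made symmetric, and $\sigma$ makes the weights of the two infinite edges equal. The only remaining parameter is $\delta$.
\end{remark}

\subsection{The roots of the octahedron}
The roots of the reflections $s_F$ are
\[
\alpha_{a_j}=\alpha_1+\delta\sum_{2\le k\le j}\alpha_k,\qquad
\alpha_{b_j}=\alpha_5+\delta\sum_{j<k\le4}\alpha_k.
\]
They span $V$ and are permuted by the symmetries of $O$. Put $c:=q+q^{-1}$ and $c_{FG}:=-\langle\alpha_F,\alpha_G\rangle$. Using the symmetries and \eqref{gram}, we find
\[
c_{FF}=-2,\qquad c_{a_jb_j}=c+2,\qquad c_{a_jb_k}=0,\quad c_{a_ja_k}=c_{b_jb_k}=c\quad(j\ne k).
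\]
For a vertex $\omega$, the vector $\xi_\omega$ does not depend on $q$. The number $-\langle\xi_\omega,\alpha_F\rangle$ equals $0$ if $\omega\in\partial D_F$ and $\delta$ otherwise, as one checks for $\omega=\infty$. So the linear form $\nu:=-\sum_\omega\langle\xi_\omega,\cdot\rangle$ does not depend on $q$, and for $q>0$
\begin{equation}\label{nu}
\nu(\alpha_F)=3\delta,\qquad \nu(\xi_r)>0.
\end{equation}

It is convenient to make the eight roots linearly independent. Let $\widetilde V$ be the space with basis $e_F$ and the action $s_Fe_G=e_G+c_{FG}e_F$. Then the surjection $\pi:\widetilde V\to V$, $e_F\mapsto\alpha_F$, is equivariant. We write $\|\cdot\|$ for $\ell^1$-norms and the corresponding operator norms. Norms of group elements always refer to $\widetilde V$.

\section{Estimates for roots}

In this section $0<q<1$ and $1\le\kappa<q^{-1}$, and $S_1,\dots,S_n$ is an admissible sequence. The letter $C$ denotes positive constants depending only on $q$ and $\kappa$, and $\asymp$ means equality up to such constants.

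A \emph{cell} of \emph{level} $k$ is a pair $p=(k,F)$ with $F\in S_k$. Its \emph{root} is $\beta_p:=w_{k-1}e_F\in\widetilde V$. For a letter $G$ and a vertex $\omega$ we have
\begin{equation}\label{sum}
w_ke_G=e_G+\sum_{(j,F):\,j\le k}c_{FG}\,\beta_{(j,F)},\qquad
w_k\xi_\omega=\xi_\omega+\delta\sum_{\substack{(j,F):\,j\le k\\ \omega\notin\partial D_F}}\pi\beta_{(j,F)}.
\end{equation}

\subsection{Positive bases}
List the letters of the sequence level by level. Consider an initial segment of this list, with product $w$. Let $\mathcal D$ be the set of letters which occur in the segment and are adjacent to all letters following their last occurrence. The letters of $\mathcal D$ are pairwise adjacent. Define a basis of $\widetilde V$ by
\[
\gamma_F:=-we_F\quad(F\in\mathcal D),\qquad
\gamma_G:=we_G-\kappa\sum_{F\in\mathcal D,\ F\not\sim G}\gamma_F\quad(G\notin\mathcal D).
\]
Put $\varepsilon:=\min(1,c-\kappa-\kappa^{-1})>0$.

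\begin{lemma}\label{bases}
Let $G$ be the next letter of the list, $\beta=we_G$ its root, and $\gamma'$ the next basis. Then, coordinatewise in the basis $\gamma$, we have $\beta\ge0$, $\gamma'_H\ge\gamma_H$ for $H\sim G$, and $\gamma_H'\ge\varepsilon\beta$ for $H\not\sim G$.
\end{lemma}

\begin{proof}
By admissibility $G\notin\mathcal D$. Let $\mathcal D^-:=\{F\in\mathcal D:F\not\sim G\}$. The next set is $\mathcal D'=(\mathcal D\setminus\mathcal D^-)\cup\{G\}$, and
\[
\gamma_G'=\beta=\gamma_G+\kappa\sum_{F\in\mathcal D^-}\gamma_F.
\]
For $H\in\mathcal D\setminus\mathcal D^-$ we have $\gamma'_H=\gamma_H$. For $H\in\mathcal D^-$,
\[
\gamma'_H=(c_{GH}-\kappa)\beta-\gamma_H=(c_{GH}-\kappa-\kappa^{-1})\beta+\kappa^{-1}(\beta-\kappa\gamma_H).
\]
For $H\notin\mathcal D\cup\{G\}$,
\[
\gamma_H'=\gamma_H+\kappa\sum_{F\in\mathcal D^-,\ F\not\sim H}\gamma_F+
\begin{cases}0,&H\sim G,\\ (c_{GH}-\kappa)\beta,&H\not\sim G.\end{cases}
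\]
The inequalities follow from these formulas.
\end{proof}

Let $\gamma^{(k)}$ be the basis obtained after $k$ levels. Thus $\gamma^{(0)}_F=e_F$, and $\gamma_F^{(k)}=\beta_{(k,F)}$ for $F\in S_k$. We write $\ge_k$ for the coordinatewise order and $|\cdot|_k$ for the $\ell^1$-norm in this basis. By Lemma \ref{bases}, $x\ge_ky$ implies $x\ge_jy$ for all $j\le k$. In particular, all roots are nonnegative combinations of the $e_F$. There are finitely many possibilities for $w_k^{-1}\gamma^{(k)}$, so $|x|_k\asymp\|w_k^{-1}x\|$.

Let $\prec$ be the partial order on cells generated by the relations $(j,F)\prec(k,G)$ for $j<k$ and $F\not\sim G$. The cells of each type form a chain. Every cell of level $k>1$ lies above a cell of level $k-1$.

\begin{lemma}\label{growth}
If $p\prec p'$ and $p$ has level $j$, then $\beta_{p'}\ge_j\kappa\beta_p$. Consequently $\|\beta_{p'}\|\ge q^{-1}\|\beta_p\|$.
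\end{lemma}

\begin{proof}
Let $p=(j,F)$, $p'=(k,G)$. Inserting intermediate cells, we may assume that $F\not\sim G$ and that $G$ does not occur at levels $j,\dots,k-1$. (Between two occurrences of $G$ there is a different letter not adjacent to $G$, by admissibility.) Then \eqref{sum} and the definition of $\gamma^{(j)}_G$ give $\beta_{p'}=w_{k-1}e_G\ge_jw_je_G\ge_j\kappa\beta_p$. The second statement follows by letting $\kappa\to q^{-1}$.
\end{proof}

From now on $\kappa>1$. For a root $\beta$ of level $n$ and $1\le k\le n$, let $Y_k(\beta)$ be the sum of its coordinates at the vectors $\gamma_F^{(k)}$, $F\in S_k$. Thus $Y_n(\beta)=1$ and $Y_1(\beta)\le\|\beta\|$.

\begin{lemma}\label{mass}
We have $Y_k(\beta)\ge\kappa Y_{k+1}(\beta)$ for $k<n$, and
\[
\|w_{k-1}^{-1}\beta\|\le C_0Y_k(\beta),\qquad C_0:=\frac{(c+2)\kappa}{(\kappa-1)^2}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{growth}. Let $1\le j<n$. The vector $x=w_j^{-1}\beta$ is a root for the sequence $S_{j+1},\dots,S_n$, so its coordinates $x_G$ are nonnegative. For $F\in S_j$ let $X_F$ be the sum of $x_G$ over $G\ne F$, $G\not\sim F$. The coordinate of $\beta$ at $\gamma_F^{(j)}$ is $\kappa X_F-x_F$. Lemma \ref{bases} also holds for $\kappa=1$, so $x_F\le X_F$, and this coordinate is at least $(\kappa-1)X_F$. Therefore
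\[
\|w_{j-1}^{-1}\beta\|\le\|x\|+(c+2)\sum_{F\in S_j}X_F\le\|w_j^{-1}\beta\|+\frac{c+2}{\kappa-1}Y_j(\beta).
\]
Since $\|w_{n-1}^{-1}\beta\|=1$, the result follows by summing a geometric series.
\end{proof}

We record two consequences. First, if $x$ is a sum of roots of level $>k$, then
\begin{equation}\label{decay}
\|w_k^{-1}x\|\le C_0\kappa^{-k}\|x\|.
\end{equation}
Second, let $r=w_n\omega$ have continued fraction $S_1,\dots,S_n$, where $n\ge1$. By \eqref{sum},
\begin{equation}\label{xr}
\xi_r=\xi_\omega+\delta\,\pi x_r,
\end{equation}
where $x_r$ is a sum of roots of distinct cells. This sum includes all roots of level $n$, because $\omega\notin\overline{D_F}$ for $F\in S_n$. If $r$ lies in the square $\square:=[0,1]+i[0,1]$, then $h(\alpha_F)=\delta$ for $F\in S_1$, while $h(\alpha_F)\ge0$ for all $F$. So Lemma \ref{mass} gives
\begin{equation}\label{hbound}
h(\xi_r)\ge C_0^{-1}\delta^2\|x_r\|,\qquad r\in\square.
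\end{equation}

\subsection{Comparison of roots of the same level}
Let $A\neq A'$ be letters of the same type, with common neighbors $B,B'$. The $j$-th root of the alternating sequence $A,A',A,\dots$ is
\[
\frac{(q^{-j}-q^j)e_A+(q^{1-j}-q^{j-1})e_{A'}}{q^{-1}-q}.
\]
Let $g$ be an alternating product of $s_A,s_{A'}$ and $g'$ an alternating product of $s_B,s_{B'}$, both of length at most $m$. Then $(g-1)(g'-1)=0$, so by \eqref{sum}
\begin{equation}\label{flat}
\|gg'\|=\|g+g'-1\|\le C|q|^{-m}.
\end{equation}
This also holds for complex $q$, uniformly on compact subsets of $0<|q|<1$.

\begin{lemma}\label{compare}
For every cell $p$ of level $n$ we have $\|w_n\|\le C\|\beta_p\|$. Consequently
\begin{equation}\label{super}
\|w_n\|\ge C^{-1}q^{k-n}\|w_k\|,\qquad 0\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
Incomparable cells have commuting reflections. So for an order ideal $I$ the product $w_I$ of its reflections, taken in any order extending $\prec$, is well defined, and the first formula of \eqref{sum} holds for $w_I$ with the sum taken over $I$. Suppose $I$ has a greatest element $p'$. Since $I$ is a union of two chains, Lemma \ref{growth} gives
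\begin{equation}\label{ideal}
\|w_I\|\le1+(c+2)\sum_{p''\in I}\|\beta_{p''}\|\le C\|\beta_{p'}\|.
\end{equation}

Now let $I$ be the ideal generated by $p$, and assume without loss of generality that $p$ has type $a$. The cells outside $I$ form a final segment $(j_1,B_1)\prec\dots\prec(j_\ell,B_\ell)$ of the chain of $b$-cells, and $w_n=w_Is_{B_1}\cdots s_{B_\ell}$. If $\ell\le3$, we are done by \eqref{ideal}. So let $\ell\ge4$.

The ideal $I$ meets every level. Hence every level $j\ge j_1$ contains an $a$-cell $p_j=(j,A_j)$. We have $B_k\sim A_j$ whenever $j\ge j_k$, since $(j_k,B_k)\notin I$. By admissibility $A_j\neq A_{j+1}$. Also $B_k\ne B_{k+1}$: the level $j_{k+1}-1$ contains a letter different from and non-adjacent to $B_{k+1}$, and this letter is either $B_k$ or a neighbor of $B_k$. The letters $A_j$, $j\ge j_2$, are common neighbors of $B_1,B_2$, so they alternate between two values. The letters $B_1,\dots,B_{\ell-1}$ are common neighbors of $A_{n-1},A_n$, so they alternate too.

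Let $I_0$ be the ideal generated by $p_{j_2+1}$. We claim that $I\setminus I_0$ contains no $b$-cells. Otherwise the greatest such cell would have a letter non-adjacent to some $A_j$ with $j>j_2+1$, hence to $A_{j_2}$ or $A_{j_2+1}$. Its level is less than $j_1$, so it would lie in $I_0$.

Thus $w_n=w_{I_0}\,gg's_{B_\ell}$ with $g,g'$ as in \eqref{flat}. Their lengths are at most $m+1$, where $m:=n-j_2\ge\ell-2$. Put $y_j:=\|\beta_{p_j}\|$. By \eqref{flat} and \eqref{ideal},
\[
\|w_n\|\le Cq^{-m}y_{j_2+1}.
\]
On the other hand, for $j_2<j<n$ formula \eqref{sum} gives $\beta_{p_{j+1}}=c\beta_{p_j}-\beta_{p_{j-1}}$. Hence $y_{j+1}-qy_j=q^{-1}(y_j-qy_{j-1})$. As $y_{j_2}\le y_{j_2+1}$, we get $\|\beta_p\|=y_n\ge(1-q)q^{1-m}y_{j_2+1}$. This proves the first statement. Applying it at level $k$ and using Lemma \ref{growth}, we obtain \eqref{super}.
\end{proof}

\section{The function $[z]_q$}

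In this section we prove Theorem \ref{t2}. We take $\kappa=q^{-1/2}$.

\subsection{Contraction}
We say that a level $k\ge1$ is \emph{mixing} if level $k+2$ exists and some cell of level $k$ lies below all cells of level $k+2$. We choose such a cell, depending only on $S_k,S_{k+1},S_{k+2}$, and denote its root by $\beta_k^*$.

\begin{lemma}\label{mixing}
If level $k+2$ exists and $k$ is not mixing, then $S_k,S_{k+1},S_{k+2}$ is flat.
\end{lemma}

\begin{proof}
If one of the three digits has a single letter, then $k$ is mixing. So $S_j=\{A_j,B_j\}$ for $k\le j\le k+2$, with $A_j$ of type $a$. If $A_j\not\sim B_{j'}$ with $j<j'$, then $(k,A_k)$ lies below both cells of level $k+2$. The case $j>j'$ is symmetric. So all $A_j$ are adjacent to all $B_{j'}$. Counting common neighbors, we get $A_{k+2}=A_k$ and $B_{k+2}=B_k$.
\end{proof}

\begin{lemma}\label{doeblin}
There is a constant $C_1\ge1$ with the following property. Let $k$ be mixing, let $y(x)$ be the coordinate of $x$ at $\beta_k^*$ in the basis $\gamma^{(k)}$, and let $n\ge k+2$. Then for every root $\beta$ of level $n$ and every letter $G$,
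\[
y(\beta)\ge\kappa^{n-k-2},\qquad |\beta|_k\le C_1y(\beta),\qquad
|\gamma_G^{(n)}|_k\le C_1\bigl(1+y(\gamma_G^{(n)})\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{growth}, $y(\beta)\ge Y_{k+2}(\beta)$. So the first two inequalities follow from Lemma \ref{mass}.

For the third, note that $0\le_k\gamma_G^{(n)}\le_k\pm w_ne_G$ for a suitable sign. Hence $|\gamma_G^{(n)}|_k\le C\|w_k^{-1}w_ne_G\|$. If all letters of levels $k+2,\dots,n$ are adjacent to $G$, then $w_ne_G=w_{k+1}e_G$, and this norm is bounded. Otherwise let $(j,F)$ be the last cell of level $\le n$ in our list with $F\not\sim G$. Then $j\ge k+2$ and $w_ne_G=w_je_G$. By Lemma \ref{compare} for the sequence $S_{k+1},\dots,S_j$,
\[
|\gamma_G^{(n)}|_k\le C\|w_k^{-1}w_j\|\le C|\beta_{(j,F)}|_k\le Cy(\beta_{(j,F)}).
\]
Finally, $\gamma_G^{(n)}\ge_k\varepsilon\beta_{(j,F)}$ by Lemma \ref{bases}.
\end{proof}

A vector $\gamma_G^{(n)}$ can be much smaller than the others, and then it need not have a large component along $\beta_k^*$. We correct this by adding to every basis vector a small multiple of a root. Put $\eta:=1/(4C_1)$, and for a mixing level $k$ let
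\[
\widetilde\gamma_G^{(k)}:=\gamma_G^{(k)}+\eta\beta_k^*.
\]
These vectors form a basis, and $\|\widetilde\gamma_G^{(k)}\|\asymp\|w_k\|$ by Lemma \ref{compare}. Fix an integer $L\ge2$ with $\eta\kappa^{L-2}\ge2$. Let $k_1$ be the first mixing level, and $k_{j+1}$ the first mixing level $\ge k_j+L$. Let $\Gamma_j$ be the matrix with columns $\widetilde\gamma_G^{(k_j)}/\|\widetilde\gamma_G^{(k_j)}\|$, and $\Delta_j$ the convex hull of these columns.

\begin{proposition}\label{contract}
There is a constant $0<\theta<1$ such that every matrix $P_j:=\Gamma_j^{-1}\Gamma_{j+1}$ is nonnegative, has column sums $1$, and has a row with all entries $\ge\theta$. Consequently $\Delta_{j+1}\subset\Delta_j$ and $\operatorname{diam}\Delta_{j+1}\le(1-\theta)\operatorname{diam}\Delta_j$. Moreover, all roots of level $\ge k_j+2$ lie in the cone over $\Delta_j$.
\end{proposition}

\begin{proof}
Let $k=k_j$ and $x\ge_k0$. In the basis $\widetilde\gamma^{(k)}$ the vector $x$ has the same coordinates as in $\gamma^{(k)}$, except that $y(x)$ is replaced by $y(x)-\frac{\eta}{1+\eta}|x|_k$. If $|x|_k\le2C_1y(x)$, then this coordinate is at least $\eta|x|_k$. By Lemma \ref{doeblin}, this applies to roots of level $\ge k+2$. It also applies to $x=\widetilde\gamma_G^{(k_{j+1})}$, since then $|x|_k\le C_1(1+y(x))$ and $y(x)\ge\eta\kappa^{L-2}\ge2$. The vectors $\widetilde\gamma^{(k)}_H$ have comparable norms, so after normalization we get the bound $\theta$. The column sums equal $1$ because $\|\cdot\|$ is additive on nonnegative vectors.
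\end{proof}

\subsection{Convergence for $0<q<1$}\label{realq}
Let $z$ be irrational. By Lemmas \ref{cf}(ii) and \ref{mixing}, its continued fraction has infinitely many mixing levels. So the simplices $\Delta_j$ shrink to a point $x_z$, and $\pi x_z\ne0$ by \eqref{nu}.

Let $r\to z$, and assume first that $r$ is not in the inner disk of a wall through $z$. By Lemma \ref{cf}(iii), the continued fractions of $r$ and $z$ have longer and longer common beginnings. So $\|x_r\|\to\infty$ by Lemma \ref{growth}. For fixed $j$, the part of $x_r$ coming from levels $<k_j+2$ stays bounded, and the rest lies in the cone over $\Delta_j$. Hence $x_r/\|x_r\|\to x_z$. By \eqref{xr}, the ray through $\xi_r$ converges to the ray through $\pi x_z$.

Suppose that $z$ lies on a wall, with reflection $s$. Taking $r$ on this wall, we see that $s$ fixes $\pi x_z$. If $r$ is in the inner disk, then $s(r)$ is not, and $\xi_r=s\xi_{s(r)}$. So the convergence holds for all $r\to z$.

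The limiting rays depend equivariantly on $z$. The coordinate $h$ is positive on them: for $z\in\square$ this follows from \eqref{hbound}, and translations preserve $h$. Let $\xi_z$ be the vector on the limiting ray with $h=1$. Then $\xi_r/h(\xi_r)\to\xi_z$. By \eqref{coords}, both $[r]_q$ and $[r]_{q^{-1}}$ converge, and their limits satisfy \eqref{rules}.

\subsection{Convergence for complex $q$}
Fix $q_0\in(0,1)$. In this subsection the constants and the objects $k_j,\Gamma_j,P_j$ refer to $q_0$.

\begin{proposition}\label{complex}
There are a disk $\mathbb D$ centered at $q_0$ and a constant $C$ with the following property. For every admissible sequence $S_1,\dots,S_n$ there is a nonvanishing holomorphic function $\mu$ on $\mathbb D$ with $\mu(q_0)=1$ and
\[
\|w_n(q)\|\le C\,|\mu(q)|\,\|w_n(q_0)\|,\qquad q\in\mathbb D.
\]
\end{proposition}

\begin{proof}
Start with a disk $\mathbb D$ whose closure lies in $0<|q|<1$. The levels $k_1<\dots<k_J$ cut the sequence into pieces. By Lemma \ref{mixing}, each piece consists of at most $L+1$ digits followed by a flat sequence, possibly empty. So by \eqref{flat} a piece of length $m$ has norm at most $C|q|^{-m}$ on $\mathbb D$. If there are no mixing levels, then by \eqref{super} we may take $\mu=(q_0/q)^n$.

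Otherwise put $M_j:=w_{k_j}(q_0)^{-1}\Gamma_j$. Then $\|M_j^{-1}\|\asymp\|M_j\|^{-1}\asymp\|w_{k_j}(q_0)\|$. Define
\[
P_j(q):=(q/q_0)^{k_{j+1}-k_j}\,M_j^{-1}\,(w_{k_j}^{-1}w_{k_{j+1}})(q)\,M_{j+1}.
\]
We have $P_j(q_0)=P_j$, and $\|P_j(q)\|\le C$ on $\mathbb D$ by \eqref{super}. By the Cauchy estimates, $\|P_j(q)-P_j\|\le C|q-q_0|$ on a smaller disk.

We now use an invariant complex cone, in the spirit of \cite{R}. For a row vector $\psi\in\C^8$, let $\psi_1$ be its first coordinate and $\osc\psi$ the largest distance between two of its coordinates. Put
\[
\mathcal K:=\{\psi:\ \osc\psi<\tfrac\theta2|\psi_1|\}.
\]
If $\psi\in\mathcal K$ and $\psi_1=1$, then Proposition \ref{contract} gives $\osc(\psi P_j)\le\frac\theta2(1-\theta)$ and $|(\psi P_j)_1|\ge1-\frac\theta2$. So $\psi P_j$ satisfies the inequality defining $\mathcal K$ with a margin of $\theta^2/4$. Hence, after shrinking $\mathbb D$ independently of the sequence, all $P_j(q)$ preserve $\mathcal K$.

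Let $\Pi:=P_1(q)\cdots P_{J-1}(q)$, $\mathbf 1:=(1,\dots,1)$ and $\mu_0(q):=(\mathbf 1\Pi)_1$. Then $\mu_0$ does not vanish and $\mu_0(q_0)=1$. The set $\mathcal K$ contains a fixed ball centered at $\mathbf 1$. The linear form $\psi\mapsto(\psi\Pi)_1$ has no zeros on this ball, so it is bounded there by $2|\mu_0|$. The other coordinates of $\psi\Pi\in\mathcal K$ are at most twice as large as the first. Hence $\|\Pi\|\le C|\mu_0|$. Finally,
\[
w_n(q)=(q_0/q)^{k_J-k_1}\,w_{k_1}(q)M_1\,\Pi\,M_J^{-1}\,(w_{k_J}^{-1}w_n)(q).
\]
Using the bounds for the first and last pieces and \eqref{super}, we see that $\mu:=(q_0/q)^n\mu_0$ has the required property.
\end{proof}

Let $r=w_n\omega\in\square$. By \eqref{split} we have $\|\xi_r(q)\|\le C\|w_n(q)\|$ on $\mathbb D$; here we use that $\|w_n(q)\|\ge1$, since $\det w_n=\pm1$. So the vectors
\[
\frac{\xi_r(q)}{\mu(q)\|w_n(q_0)\|}
\]
are holomorphic and uniformly bounded on $\mathbb D$. At $q_0$ their $h$-coordinates are bounded below, by \eqref{hbound} and Lemma \ref{compare}. By the Cauchy estimates, they remain bounded away from zero on a smaller disk independent of $r$. So on this disk the vectors $\xi_r/h(\xi_r)$, $r\in\square$, are holomorphic and uniformly bounded. Applying translations, we get the same statement, with the same disk, for $r$ in any bounded set.

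Let $U$ be the union of these disks over all $q_0\in(0,1)$. By Vitali's theorem and Subsection \ref{realq}, $\xi_r/h(\xi_r)$ converges uniformly on compact subsets of $U$ as $r\to z$. For real $z$ we may take $r$ real, so the limit is the function of \cite[Section 4]{E}. This proves Theorem \ref{t2}(i).

\begin{remark}
For irrational $z$ we have $\xi_z\in V=\zeta^\perp$. In other words, for $0<q<1$,
\[
(1-q)\Bigl(1+\re\bigl(\overline{[z]_q}\,[z]_{q^{-1}}\bigr)\Bigr)=(\re+\im)\bigl([z]_{q^{-1}}-q[z]_q\bigr).
\]
For real $z$ this is the relation given by the transition map of Thomas and Jouteur; see \cite[Section 2]{JPT}.
\end{remark}

\subsection{Proof of Theorem \ref{t2}(ii),(iii)}

\begin{lemma}\label{sign}
Let $0<q<1$ and $g\in W$. If $z\in gD_F$ then $\langle\xi_z,g\alpha_F\rangle>0$.
\end{lemma}

\begin{proof}
For $z\in\Q(i)\cup\infty$ this product lies in $\pm\mathcal P$ by Lemma \ref{pos}. So its sign does not depend on $q>0$, and at $q=1$ it is positive by \eqref{classical}. For irrational $z$ we get the weak inequality by passing to the limit. Since $gs_F\alpha_F=-g\alpha_F$, the opposite weak inequality holds for points outside $g\overline{D_F}$.

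Suppose the product is zero. Then $\xi_z$ is a positive multiple of $\xi_{z^*}$, where $z^*\ne z$ is the reflection of $z$ in $g\partial D_F$. Consider the continued fraction of $z$. For large $k$ and $G\in S_k$, the disk $w_{k-1}D_G$ contains $z$, and its closure does not contain $z^*$. The weak inequalities then give $\langle\xi_z,w_{k-1}\alpha_G\rangle=0$. So the nonzero vector $w_k^{-1}\xi_z$ is eventually constant. But \eqref{decay} implies $\|w_k^{-1}x_z\|\le C_0\kappa^{-k}\to0$, a contradiction.
\end{proof}

Part (ii) says that $\langle\xi_z,\xi_{z'}\rangle<0$ for $z\ne z'$. By Theorem \ref{t1} this is true for Gaussian rationals, so the weak inequality holds for all pairs of points. Let $z$ be irrational. By Lemma \ref{cf}(i), there is a disk $gD_F$ containing $z$ whose closure does not contain $z'$. Let $\alpha=g\alpha_F$ and $s=gs_Fg^{-1}$. By Lemma \ref{sign},
\[
\langle\xi_z,\xi_{z'}\rangle=\langle s\xi_z,\xi_{z'}\rangle+\langle\xi_z,\alpha\rangle\langle\xi_{z'},\alpha\rangle<0.
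\]

For (iii) we may assume that $z$ is irrational. Let $\xi$ be a limit point of $\xi_z/\|\xi_z\|$ as $q\to1^-$, and put $x=\frac12(u_1+v_1)$, $y=\frac12(u_2+v_2)$ for its coordinates. We have $\langle\xi,\xi_r\rangle\le0$ at $q=1$ for all $r$. By \eqref{classical} this means that
\[
h|r|^2-2(x\re r+y\im r)+h'\ge0,\qquad r\in\Q(i).
\]
Hence $h,h'\ge0$ and $hh'\ge x^2+y^2$. On the other hand, $\xi$ is isotropic, so $hh'=u_1v_1+u_2v_2\le x^2+y^2$. Thus $u_j=v_j$, and $\xi$ is the classical isotropic vector of a point $z'$ of the Riemann sphere. By Lemma \ref{sign}, $z'$ lies in the closure of every inner disk containing $z$. So $z'=z$ by Lemma \ref{cf}(i). Therefore both $[z]_q$ and $[z]_{q^{-1}}$ tend to $z$. Theorem \ref{t2} is proved.

\section{Stabilization of Laurent expansions}

In this section $0<q\le\frac14$ and $\kappa=\frac1{2q}$. Then $C_0\le13$, and $C$ now denotes absolute constants.

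By \eqref{xr} and \eqref{hbound}, $\|\xi_r\|\le Ch(\xi_r)$ for $r\in\square$. Applying translations, we find that for $r$ in a bounded set
\begin{equation}\label{chart}
\|\xi_r\|\le q^{-M}h(\xi_r),
\end{equation}
where $M$ depends only on the set. Since the coordinates of $\xi_r$ are Laurent polynomials, this bounds the order of the pole of $\xi_r/h(\xi_r)$ at $0$. It follows that $z$ is stable if and only if the line through $\xi_r$ converges in $\mathbb P^5(\Q((q)))$ as $r\to z$. In particular, stability is $W$-invariant.

For a digit $S$ we have $s_S=cJ_S+O(1)$ on $\widetilde V$. Here $J_Se_G$ is the sum of $e_F$ over all $F\in S$ with $F\ne G$, $F\not\sim G$. Let $\widetilde V_S$ be the span of $e_F$, $F\in S$. If $S,S'$ are consecutive two-letter digits, then $J_S:\widetilde V_{S'}\to\widetilde V_S$ has ones on the diagonal. It is the matrix of all ones if $S,S'$ are opposite, and it is triangular otherwise. Thus
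\begin{equation}\label{iso}
J_S:\widetilde V_{S'}\to\widetilde V_S\ \text{ is invertible if and only if $S,S'$ are not opposite.}
\end{equation}

\subsection{Proof of Theorem \ref{t3}(i)}
Call a \emph{block} either a one-letter digit or a pair of consecutive opposite digits. Let $d_k$ be the largest number of disjoint blocks among the first $k$ digits of $z$. The condition of the theorem is that $d_k\to\infty$.

For every digit $\|\wedge^2s_S\|\le Cq^{-2}$. For a one-letter digit $\|\wedge^2s_S\|\le Cq^{-1}$, since $J_S$ has rank one. For opposite digits $\|\wedge^2(s_Ss_{S'})\|\le Cq^{-3}$, since $J_SJ_{S'}$ has rank one. Hence
\[
\|\wedge^2w_k\|\le C^kq^{d_k-2k}.
\]

Suppose that $r,r'$ have the same first $k\ge1$ digits as $z$, and at least $2k$ digits each. By \eqref{sum}, $\xi_r=w_k\xi_\omega+\delta\pi x$, where $x$ is the part of $x_r$ of level $>k$. Define $x'$ similarly. By \eqref{decay},
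\[
\|x\wedge x'\|\le C^kq^{d_k}\|x\|\,\|x'\|.
\]
We have $\|\pi\|\le C\delta$ and $\|w_k\xi_\omega\|\le C^kq^{-k}$. By \eqref{nu} and Lemma \ref{growth}, we also have $C\|\xi_r\|\ge\delta^2\|x\|\ge q^{-2k}$. As $d_k\le k$, it follows that
\[
\|\xi_r\wedge\xi_{r'}\|\le C^kq^{d_k}\|\xi_r\|\,\|\xi_{r'}\|.
\]
So by \eqref{chart}, for such $r,r'$ in a fixed bounded neighborhood of $z$,
\begin{equation}\label{cauchy}
\Bigl\|\frac{\xi_r}{h(\xi_r)}-\frac{\xi_{r'}}{h(\xi_{r'})}\Bigr\|\le C^kq^{d_k-2M}.
\end{equation}
Therefore the Laurent expansions of these two vectors agree modulo $q^{d_k-2M}$.

If $d_k\to\infty$, this proves $q$-adic convergence for $r$ as in Lemma \ref{cf}(iii). The remaining $r$ are handled by reflecting in the wall through $z$, as in Subsection \ref{realq}. So $z$ is stable. Letting $r'\to z$ in \eqref{cauchy} for fixed $q$, we see that the limiting series is the asymptotic expansion of $[z]_q$.

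Conversely, suppose that $d_k$ is bounded. Replacing $z$ by some $w_k^{-1}z$, we may assume that there are no blocks at all. Let $S_n=\{A,B\}$. Let $\omega$ be the vertex on $\partial D_B\setminus\partial D_A$, and $\omega'$ the vertex on $\partial D_A\setminus\partial D_B$. Put $\pi_0:=\lim_{q\to0}q^{1/2}\pi$. By \eqref{sum}, as $q\to0$,
\[
q^n\xi_{w_n\omega}\to\pi_0J_{S_1}\cdots J_{S_{n-1}}e_A,\qquad
q^n\xi_{w_n\omega'}\to\pi_0J_{S_1}\cdots J_{S_{n-1}}e_B.
\]
The map $\pi_0$ is injective on $\widetilde V_{S_1}$. This is clear for $S_1=\{a_1,b_4\}$, and the other cases follow from the action of $\mathfrak S_4$, which does not depend on $q$. So by \eqref{iso} the two limits are linearly independent, i.e., the two lines are different modulo $q$. But both $w_n\omega$ and $w_n\omega'$ tend to $z$ by Lemma \ref{cf}(i). Hence $z$ is not stable.

\subsection{Proof of Theorem \ref{t3}(ii)}
The only disks $D_F$ meeting $\R$ are those of $a_1,a_2,a_3$. They are disjoint, and their reflections preserve $\R\cup\infty$. So all digits of a real number have one letter.

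Let $\Omega$ be the nonempty open set of points of $D_{a_3}$ which lie in no other closed disk $\overline{D_F}$, and let $\Omega':=s_{a_3}\Omega$. A wall crossing the plane of the face $a_3$ does so orthogonally, and misses the interior of this face. So its circle lies in $\overline{D_F}$ for some $F\sim a_3$, and it cannot separate a point of $\Omega$ from a point of $\Omega'$.

Consider the geodesic through the center of $O$ which ends at $z$, and let $z^-$ be its other end. The geodesic flow on a hyperbolic orbifold of finite volume is ergodic. So for almost all $z$, every tail of this geodesic is dense in the unit tangent bundle modulo the super-Apollonian group. Hence, after leaving $O$, it crosses infinitely many walls $g\partial D_{a_3}$ with $z\in g\Omega$ and $z^-\in g\Omega'$. By Lemma \ref{cf}(i), each of them comes from a letter of some digit of $z$. A second letter of the same digit would give a crossing wall which separates $z^-$ from $z$, and this is impossible. So $z$ has infinitely many one-letter digits. Theorem \ref{t3} is proved.

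\section{Quadratic irrationals}

By Dirichlet's unit theorem, every number of degree $2$ over $\Q(i)$ is the attracting fixed point of a loxodromic element of the Picard group. Conversely, fixed points of loxodromic elements of $\widehat W$ are irrational.

\begin{proposition}\label{quad}
Let $z$ be the attracting fixed point of a loxodromic element $g\in\widehat W$. For $0<q<1$, the operator $g$ on $E$ has a simple eigenvalue $\lambda>1$ which exceeds the absolute values of all other eigenvalues, and $\xi_z$ is the corresponding eigenvector. The functions $\re[z]_q$ and $\im[z]_q$ belong to the field $\Q(q,\lambda)$, which has degree at most $4$ over $\Q(q)$.
\end{proposition}

\begin{proof}
Let $z'$ be the repelling fixed point. By equivariance $g\xi_z=\lambda\xi_z$ with $\lambda>0$, and $g$ preserves $\xi_{z'}^\perp$. By Theorem \ref{t2}(ii), for every $r\in\Q(i)$ we can write $\xi_r=y\xi_z+\xi''$ with $y>0$ and $\xi''\in\xi_{z'}^\perp$. Since $g^n(r)\to z$, Theorem \ref{t2}(i) gives $\lambda^{-n}g^n\xi''\to0$. The vectors $\xi_r$ span $E$, so the vectors $\xi''$ span $\xi_{z'}^\perp$. Hence all eigenvalues of $g$ on $\xi_{z'}^\perp$ have absolute value less than $\lambda$. These include the eigenvalue $1$ of $\zeta$, so $\lambda>1$.

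Also $g$ is orthogonal on the $5$-dimensional space $V$, so it has an eigenvalue $\pm1$ there. Thus $\lambda$ has degree at most $4$ over $\Q(q)$. Since $\lambda$ is simple, its eigenline is defined over $\Q(q,\lambda)$.
\end{proof}

\begin{example}
Let $g=s_{a_4}s_{b_4}$. Its dominant eigenvector is $\mu\alpha_{a_4}+\alpha_{b_4}$, where $\mu>1$ and $\mu+\mu^{-1}=c+2$. Setting $q=1$, we see that $z=\frac12(1+i\sqrt3)$. Thus
\[
\Bigl[\frac{1+i\sqrt3}2\Bigr]_q=\frac{q}{1+q}+i\,\frac{q^2-1+\sqrt{(1+q^2)(1+4q+q^2)}}{2q(1+q)}.
\]
This is a power series in $q$ with radius of convergence $2-\sqrt3$.
\end{example}

\begin{example}
Let $(F_0,\dots,F_5)=(b_1,a_3,b_2,a_1,b_3,a_2)$, let $\tau$ be the symmetry of $O$ which permutes these faces cyclically, and let $g=s_{b_1}\tau$. Then $g^2(z)=\frac{z-1-2i}{z-2-2i}$, with attracting fixed point
\[
z=\frac{3+2i-\sqrt{1+4i}}2\approx0.700+0.375i.
\]
The vector $\xi=\sum_{j=0}^5\mu^{-j}\alpha_{F_j}$ satisfies $g\xi=\mu\xi$ whenever
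\[
\mu^3+\mu^{-3}=c(\mu+\mu^{-1})+c+2.
\]
With $m=\mu+\mu^{-1}$ this equation reads $(m+1)(m^2-m-c-2)=0$. We have $h(\xi)=\delta(1+\mu^{-1}+\mu^{-2})$, which is nonzero for $m\ne-1$. So the quadratic factor gives four eigenvalues of $g$, and the remaining two belong to $\{\pm1\}$. The largest eigenvalue $\mu$ corresponds to $m=\frac12(1+\sqrt{9+4c})$, and Proposition \ref{quad} yields
\[
\re[z]_q=\frac{1+q+q\mu^{-1}-\mu^{-3}+q\mu^{-5}}{(1+q)(1+\mu^{-1}+\mu^{-2})}=1-q^{1/2}+O(q),\qquad q\to0^+.
\]
Thus $[z]_q$ has a branch point at $q=0$, and $z$ is not stable by Theorem \ref{t3}.
\end{example}

Our proof does not give an explicit set $U$, and we have not addressed the convergence of the series attached to a general stable number. This leaves the following question.

{\bf Question.} What is the largest region containing $(0,1)$ to which all the functions $[z]_q$ continue analytically? For which stable $z$ does the series $[z]_q$ have a positive radius of convergence?

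\end{document}
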